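\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\J}{\mathcal J}
\newcommand{\Jr}{\overline{\mathcal J}}
\newcommand{\F}{\mathcal F}
\newcommand{\Loc}{\mathcal L}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cc}{^{\mathrm c}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{The $\Gamma$-Closure of Non-Local Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
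We determine all $\Gamma$-limits, in the weak topology of $L^p(X;\R^n)$, of non-local functionals
\[ \J_f(u)=\int_X\int_Xf(x,y,u(x),u(y))\dd x\dd y \]
with standard $p$-growth. They are exactly the $p$-coercive, weakly lower semi-continuous functionals $\F$ which satisfy
\[ \F(v)-\F(u)\le\int_{\{u\ne v\}}\big(C(1+\|u\|_p^p+|v|^p)-c|u|^p\big)\dd x \]
for some $c,C>0$. Each of them is a minimum of convex local functionals, and it coincides on any given ball with the relaxation of a single double integral. The same result, with quasiconvexity in place of convexity, holds for functionals of gradients.

For integrands of the form $f(w,z)$ or $W(w-z)$, we characterise the limits and the relaxations, on balls of $L^p$ or $L^\infty$ respectively, by an inequality for two-point distributions.
\end{abstract}

\section{Introduction}
This paper describes what becomes of the non-local functionals
\begin{equation}\label{eqJ}
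\J_f:L^p(X;\R^n)\to\R,\quad\J_f(u)=\int_X\int_Xf(x,y,u(x),u(y))\dd x\dd y,
\end{equation}
under relaxation and $\Gamma$-convergence in the weak topology.

Energies of this type are used in peridynamics and in image processing. Under continuity and growth assumptions, Elbau~\cite{Elbau} proved that $\J_f$ is weakly lower semi-continuous precisely when $w\mapsto\int_Xf(x,y,w,\psi(y))\dd y$ is convex for every $\psi$ and almost every $x$. If this condition fails, minimising sequences are governed by the relaxed functional. If the integrand varies, as in homogenisation, they are governed by a $\Gamma$-limit.

For local functionals $\int_Xl(x,u(x))\dd x$ with standard growth, both operations lead to local functionals with convex integrand. Double integrals, however, can lose their form. After proving this, Kreisbeck and Zappale~\cite{KZ} asked which kind of representation can be expected instead. We answer this question by identifying the whole class of limits. It turns out that a limit retains nothing of the double integral except for one inequality.

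We derive this inequality in Section~\ref{seModification}. It bounds the cost of changing a function on a subset of $X$:
\begin{equation}\label{eqM}
\F(v)-\F(u)\le\int_{\{u\ne v\}}\big(C(1+\|u\|_p^p+|v(x)|^p)-c|u(x)|^p\big)\dd x.
\end{equation}
The tool for the converse is given in Section~\ref{seSuperposition}. There we merge countably many integrands into one, with growth constants independent of their number.

Section~\ref{seClosure} contains the main result, Theorem~\ref{thClosure}. A functional is a $\Gamma$-limit of double integrals with uniform standard growth if and only if it is $p$-coercive, weakly lower semi-continuous, and satisfies~\eqref{eqM}. The approximating integrands can always be chosen smooth. Every such functional has a representation
\[ \F(u)=\min_\psi\int_Xl_\psi(x,u(x))\dd x \]
with convex integrands $l_\psi$, and it agrees on any given ball with the relaxation of one double integral. On a ball of $L^\infty$, the relaxed double integrals are therefore simply all weakly lower semi-continuous functionals which are Lipschitz continuous in the $L^1$-norm. Another consequence is that triple and higher integrals produce no additional limits. The proofs also cover double integrals of gradients of vector-valued maps.

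Homogeneous integrands, which do not depend on $x$ and $y$, generate a smaller class. In Section~\ref{seHomogeneous}, we characterise it on every ball by an inequality for two-point distributions, and we show that here triple integrals can produce new functionals. In Section~\ref{seDifference}, we prove that on balls of $L^\infty$ the integrands $W(w-z)$ already generate every member of this class which has the evident symmetries.

The results on single integrands and on homogeneous integrands concern balls of arbitrary finite radius, and the single integrands we construct are only Borel functions. Example~\ref{exSharp} shows that for single integrands neither restriction can be dropped. We do not characterise the relaxations of continuous integrands themselves, only their closure.

The study of weak lower semi-continuity for double integrals began with Pedregal~\cite{Ped97} and was continued in~\cite{BP,Munoz,Elbau,Ped16}. Bellido and Mora-Corral~\cite{BMC} obtained the relaxation in the space of Young measures. The loss of the double integral form was asserted in~\cite{Ped16} and established by the examples in~\cite{KZ,MCT,Braides}. For periodic homogenisation, a formula in terms of two-scale Young measures is given in~\cite{BTZ} and a further counterexample in~\cite{Micalizio}. These works compute the limit for given integrands. To our knowledge, the set of possible limits had not been determined. In the explicit examples of~\cite{KZ,Braides}, the relaxation selects one of several sets of values for the whole domain, and our construction exploits this effect systematically. A closure theorem in the same spirit, for linear elasticity and with other methods, is due to Camar-Eddine and Seppecher~\cite{CES}.

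\section{Non-Local Functionals of Standard Growth}
We fix $p\in(1,\infty)$, $m,n\in\N$, and a bounded Borel set $X\subset\R^m$ of positive Lebesgue measure, normalised by a dilation to $|X|=1$. The letter $V$ stands for one of the following closed subspaces of $L^p=L^p(X;\R^n)$:
\begin{itemize}
\item[(L)] $V=L^p$;
\item[(S)] $V=\{\nabla\varphi:\varphi\in W^{1,p}(X;\R^d)\}$, where $X$ is a Lipschitz domain and $n=dm$.
\end{itemize}
Both spaces contain the constants. We always work with Borel representatives. The range of a simple function is the finite set of values which it takes on sets of positive measure. We call $u\in V$ \emph{elementary} if, in case~(L), it is simple, and if, in case~(S), it is the gradient of a continuous map which is piecewise affine on a finite triangulation of a cube containing $X$. Elementary functions are simple, and they are dense in $V$.

We write $A\cc=X\setminus A$ and $\bar u=\int_Xu\dd x$, and we choose a norm $\|\cdot\|_*$ on $L^p$ which induces the weak topology on bounded sets. Weak lower semi-continuity is always meant sequentially. It is convenient to measure growth by
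\[ e(w)=(1+|w|^2)^{p/2},\quad\omega(w,z)=e(w)+e(z),\quad E(u)=\int_Xe(u(x))\dd x. \]
The function $e\ge1$ is smooth, convex, comparable to $1+|w|^p$, and satisfies
\begin{equation}\label{eqTriangle}
e(w\pm z)\le2^{p-1}\omega(w,z).
\end{equation}

\begin{definition}
An \emph{integrand} is a Borel function $f:X\times X\times\R^n\times\R^n\to\R$ with $f(x,y,w,z)=f(y,x,z,w)$. It is \emph{homogeneous} if it does not depend on $(x,y)$, and \emph{smooth} if it extends to a $C^\infty$ function on $\R^{2m+2n}$. It has \emph{standard growth} if
\begin{equation}\label{eqGrowth}
c(|w|^p+|z|^p)-C\le f(x,y,w,z)\le C(1+|w|^p+|z|^p)
\end{equation}
for some $c,C>0$. A family has \emph{uniform} standard growth if the same constants serve for all its members.
\end{definition}

Adding one constant to all integrands and functionals under consideration changes none of our statements. We may thus replace~\eqref{eqGrowth} by $c\omega\le f\le C\omega$, with other constants.

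\begin{definition}
Let $\F_k,\F:V\to\R$ and $K\subset V$. We say that $\F_k$ \emph{$\Gamma$-converges to $\F$ on $K$} if
\begin{equation}\label{eqLiminf}
\liminf_{k\to\infty}\F_k(v_k)\ge\F(v)\quad\text{whenever}\quad v_k\wto v\text{ in }V,
\end{equation}
and if every $u\in K$ has a \emph{recovery sequence}, that is, a sequence $u_k\wto u$ in $V$ with $\F_k(u_k)\to\F(u)$. For $K=V$, we call $\F$ the \emph{$\Gamma$-limit} of $\F_k$. The \emph{relaxation} of the functional~\eqref{eqJ} on $V$ is
\[ \Jr_f(u)=\inf\Big\{\liminf_{k\to\infty}\J_f(u_k):u_k\wto u\text{ in }V\Big\}. \]
\end{definition}

The sequences in this definition need not stay in $K$. Both conditions are inherited by subsequences of $(\F_k)$.

We need one result on the local functionals $\Loc_l(u)=\int_Xl(x,u(x))\dd x$. Let us call a Carath\'eodory function $l$ \emph{regular} if $l(x,\cdot)$ is, for almost every $x$, convex in case~(L) and quasiconvex in case~(S).

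\begin{theorem}[{see \cite[Theorem 12.5]{BD}}]\label{thLocal}
Let $\alpha,\beta,\lambda>0$, and let $l_k:X\times\R^n\to\R$ be Borel functions with $\alpha|w|^p\le l_k(x,w)\le\beta(\lambda+|w|^p)$. Then a subsequence of $(\Loc_{l_k})$ has on $V$ a $\Gamma$-limit $\Loc_l$, where $l$ is regular and satisfies the same bounds.
\end{theorem}

The reference treats case~(S) with $\lambda=1$, and other values of $\lambda$ follow by scaling $w$. Case~(L) is case~(S) on the interval $(0,1)$, to which $X$ is isomorphic as a measure space. We also recall from~\cite[Proposition~2.32]{Dac} that a regular function with $|l(x,w)|\le\beta(1+|w|^p)$ satisfies
\begin{equation}\label{eqLip}
|l(x,w)-l(x,z)|\le C(\beta,n,p)\,(1+|w|+|z|)^{p-1}|w-z|.
\end{equation}

\section{The Modification Estimate}\label{seModification}
We look for a property of double integrals which is stable under $\Gamma$-convergence.

\begin{definition}
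A functional $\F:V\to\R$ satisfies the \emph{modification estimate} if there are $c,C>0$ such that~\eqref{eqM} holds for all $u,v\in V$.
\end{definition}

Changing a function on a set $B\subset X$ affects a double integral only on $Q_B=(X\times X)\setminus(B\cc\times B\cc)$, and we have
\begin{equation}\label{eqCross}
\iint_{Q_B}\omega(v(x),v(y))\dd x\dd y=2\int_Be(v)\dd x+2|B|\int_{B\cc}e(v)\dd x.
\end{equation}
With a view to Section~\ref{seDifference}, we assume in the next lemma only that
\begin{equation}\label{eqWeakGrowth}
c\,e(w-z)\le f(x,y,w,z)\le C\omega(w,z).
\end{equation}
By~\eqref{eqTriangle}, this includes standard growth up to an additive constant.

\begin{lemma}\label{thBasic}
Let $f$ be an integrand satisfying~\eqref{eqWeakGrowth}, and put $c_1=2^{1-p}c$ and $C_1=2C+c$. If $u,v\in L^p$ agree outside a measurable set $B$, then
\begin{equation}\label{eqBasic}
\J_f(v)-\J_f(u)\le\int_B\big(C_1(e(v)+E(u))-c_1e(u)\big)\dd x.
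\end{equation}
In particular, $\J_f$ satisfies the modification estimate with constants depending only on $c$, $C$, and $p$. Moreover,
\begin{equation}\label{eqCoercive}
E(u)\le2^{p-1}\big(c^{-1}\J_f(u)+e(\bar u)\big).
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eqCross}, the set $Q_B$ contributes at most $2C\int_B(e(v)+E(u))\dd x$ to $\J_f(v)$. It contains $B\times X$, and~\eqref{eqTriangle} gives $e(u(x)-u(y))\ge2^{1-p}e(u(x))-e(u(y))$. So it contributes at least $\int_B(c_1e(u)-cE(u))\dd x$ to $\J_f(u)$. This proves~\eqref{eqBasic}. Jensen's inequality yields $\J_f(u)\ge cE(u-\bar u)$, and~\eqref{eqCoercive} follows from~\eqref{eqTriangle}.
\end{proof}

We record two consequences of~\eqref{eqCoercive}. First, for $u\in V$ we can choose $u_k\in V$ with $\J_f(u_k)\to\Jr_f(u)$, $\|u_k-u\|_*\to0$, and $\bar u_k\to\bar u$. This sequence is bounded and so converges weakly to $u$. Hence $\Jr_f$ is the $\Gamma$-limit of the constant sequence $\J_f$.

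Secondly, suppose that all $f_k$ satisfy~\eqref{eqWeakGrowth} and that $\J_{f_k}$ $\Gamma$-converges to $\F$ on $K$. Then $\F\le2CE$ by~\eqref{eqLiminf}. Since $e(\bar u)\le E(u)$, any recovery sequence for $u\in K$ satisfies, after changing finitely many terms,
\begin{equation}\label{eqRecovery}
E(u_k)\le C_0E(u)\quad\text{for all }k,
\end{equation}
with $C_0=2^p(2C/c+1)$.

\begin{proposition}\label{thStability}
Let $\F_k:V\to\R$ satisfy the modification estimate with common constants and have the $\Gamma$-limit $\F$. Assume that, for some $C_0$, every $u\in V$ has a recovery sequence with~\eqref{eqRecovery}.

Then $\F$ is weakly lower semi-continuous, norm continuous, and satisfies the modification estimate.
\end{proposition}
\begin{proof}
Let $v_j\wto v$. From the recovery sequences for the $v_j$, we get indices $k_1<k_2<\dots$ and a bounded sequence $(v_j')$ with $\|v_j'-v_j\|_*\le\frac1j$ and $\F_{k_j}(v_j')\le\F(v_j)+\frac1j$. Then $v_j'\wto v$, and~\eqref{eqLiminf} gives $\F(v)\le\liminf_j\F(v_j)$.

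Now fix $u\in V$ and a recovery sequence with~\eqref{eqRecovery}. With $c$ from the modification estimate, we define
\[ l_k(x,w)=\begin{cases}c|w|^p&\text{if }w=u_k(x),\\C'(1+\|u\|_p^p+|w|^p)&\text{otherwise.}\end{cases} \]
If $C'\ge c$ is large enough, independently of $u$ and $k$, the modification estimate at $u_k$ implies
\[ \F_k\le\Loc_{l_k}+\gamma_k\quad\text{on }V,\quad\text{where}\quad\gamma_k=\F_k(u_k)-\Loc_{l_k}(u_k). \]
The numbers $\gamma_k$ are bounded. We pass to a subsequence along which $\gamma_k\to\gamma$ and $\Loc_{l_k}$ has a $\Gamma$-limit $\Loc_l$ as in Theorem~\ref{thLocal}. Inserting recovery sequences for $\Loc_l$, we find $\F\le\Loc_l+\gamma$. Inserting $u_k$, we find $\Loc_l(u)+\gamma\le\lim_k\F_k(u_k)=\F(u)$. Therefore,
\[ \F(v)-\F(u)\le\Loc_l(v)-\Loc_l(u)\quad\text{for all}\quad v\in V. \]
As $\Loc_l$ is norm continuous, $\F$ is upper semi-continuous, and hence continuous, at $u$. The bounds $c|w|^p\le l(x,w)\le C'(1+\|u\|_p^p+|w|^p)$ turn the last inequality into~\eqref{eqM}.
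\end{proof}

\section{Superposition of Integrands}\label{seSuperposition}
To merge integrands $g_h$, we reserve for each of them a finite set $S_h$ of values and penalise all pairs of values which do not lie in a common set. The values of a function then indicate which $g_h$ is to be used. The point of the next lemma is that a penalty of standard growth suffices, however many sets there are and however close they lie to each other.

\begin{lemma}\label{thSuperposition}
Let $\emptyset\ne H\subset\N$, let $S_h\subset\R^n$, $h\in H$, be pairwise disjoint, non-empty, finite sets, and let $g_h$ be integrands with
\begin{equation}\label{eqBoundG}
c\omega\le g_h\le C\big(\omega+\min_{S_h}e\big).
\end{equation}
For $\Lambda\ge4C$, define
\[ f(x,y,w,z)=\begin{cases}g_h(x,y,w,z)&\text{if }w,z\in S_h\text{ for some }h\in H,\\\Lambda\omega(w,z)&\text{otherwise.}\end{cases} \]
Then $c\omega\le f\le\Lambda\omega$, and for every $v\in L^p$ at least one of the following holds:
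\begin{itemize}
\item[(a)] $\J_f(v)\ge\Lambda E(v)$;
\item[(b)] there is an $h\in H$ with $|v^{-1}(S_h)|>\frac12$ and $\J_f(v)\ge\J_{g_h}(v)$.
\end{itemize}
\end{lemma}
\begin{proof}
The bounds for $f$ hold because $c\omega\le g_h\le2C\omega$ on $S_h\times S_h$. We put $A_h=v^{-1}(S_h)$, $N=(X\times X)\setminus\bigcup_h(A_h\times A_h)$, and $I=\iint_Ne(v(x))\dd x\dd y$. Since $N$ is symmetric,
\begin{equation}\label{eqSplit}
\J_f(v)=\sum_{h\in H}\iint_{A_h\times A_h}g_h(x,y,v(x),v(y))\dd x\dd y+2\Lambda I,
\end{equation}
and all terms are non-negative. If $|A_h|\le\frac12$ for all $h$, every section of $N$ has measure at least~$\frac12$. Then $2I\ge E(v)$, and (a) holds.

Otherwise, let $|A_h|>\frac12$ and $B=X\setminus A_h$. The set $N$ contains $A_h\times B$ and $B\times A_h$, so that
\[ I\ge|B|\int_{A_h}e(v)\dd x+\frac12\int_Be(v)\dd x. \]
Thus the integral~\eqref{eqCross} is at most $4I$. From $|Q_B|\le2|B|$ and $\min_{S_h}e\le2\int_{A_h}e(v)\dd x$, we also get $|Q_B|\min_{S_h}e\le4I$. Consequently,
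\[ \iint_{Q_B}g_h(x,y,v(x),v(y))\dd x\dd y\le8CI\le2\Lambda I, \]
and~\eqref{eqSplit} gives (b).
\end{proof}

For finite $H$, the integrand $f$ can be smoothed with an arbitrarily small error, see Lemma~\ref{thSmoothing}. We can now realise every functional which is touched from above by sufficiently many double integrals.

\begin{proposition}\label{thTouching}
Let $\F:V\to\R$ be weakly lower semi-continuous and norm continuous. Let $K\subset V$, and let $(u_h)_{h\in\N}$ be a norm dense sequence in $K$ of simple functions with pairwise disjoint ranges. Assume that there are integrands $g_h$ of uniform standard growth with $\J_{g_h}\ge\F$ on $V$ and $\J_{g_h}(u_h)=\F(u_h)$.

Then there is an integrand $f$ of standard growth such that $\Jr_f\ge\F$ on $V$, with equality on~$K$. In case~\textup{(L)}, there are also smooth integrands $f_k$ of uniform standard growth such that $\J_{f_k}$ $\Gamma$-converges to $\F$ on $K$. If all $g_h$ are homogeneous, so are $f$ and $f_k$.
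\end{proposition}
\begin{proof}
We may assume $c\omega\le g_h\le C\omega$, so that $\F\le2CE$. We apply Lemma~\ref{thSuperposition} with $H=\N$, $\Lambda=4C$, and the ranges $S_h$ of the $u_h$. Both alternatives give $\J_f\ge\F$ on $V$, hence $\Jr_f\ge\F$ by lower semi-continuity. For $u\in K$, we choose $h(k)\le k$ with $u_{h(k)}\to u$ in norm. Then $\J_f(u_{h(k)})=\F(u_{h(k)})\to\F(u)$, so $\Jr_f(u)=\F(u)$.

In case~(L), we take $H=\{1,\dots,k\}$ instead and let $f_k$ and $P_k$ be given by Lemma~\ref{thSmoothing} with $\varepsilon=\frac1k$. Then $\J_{f_k}(v)\ge\F(P_k\circ v)-\frac1k$ and $\|P_k\circ v-v\|_\infty\le\frac1k$ for all $v$, which implies~\eqref{eqLiminf}. Moreover, $\J_{f_k}(u_{h(k)})\le\F(u_{h(k)})+\frac1k$, so $(u_{h(k)})$ is a recovery sequence.
\end{proof}

\section{Characterisation of the Limits}\label{seClosure}
We come to the main theorem. It holds in both cases (L) and (S).

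\begin{theorem}\label{thClosure}
For a functional $\F:V\to\R$, the following conditions are equivalent.
\begin{enumerate}
\item $\F$ is the $\Gamma$-limit of $\J_{f_k}$ for integrands $f_k$ of uniform standard growth.
\item $\F$ is the $\Gamma$-limit of $\J_{f_k}$ for smooth integrands $f_k$ of uniform standard growth.
\item $\F$ is weakly lower semi-continuous, satisfies the modification estimate, and is $p$-coercive, that is, $\F(u)\ge c\|u\|_p^p-C$ for some $c,C>0$ and all $u\in V$.
\item $\F$ is weakly lower semi-continuous, and there are $c,C>0$ and regular functions $l_\psi$, $\psi\in V$, such that
\[ c(|w|^p+\|\psi\|_p^p)-C\le l_\psi(x,w)\le C(1+|w|^p+\|\psi\|_p^p) \]
and
\[ \F(u)=\min_{\psi\in V}\int_Xl_\psi(x,u(x))\dd x\quad\text{for all}\quad u\in V, \]
the minimum being attained at $\psi=u$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly, (ii) implies (i). If (i) holds, Lemma~\ref{thBasic}, \eqref{eqRecovery}, and Proposition~\ref{thStability} give the first two properties in (iii). The coercivity follows by inserting a recovery sequence into the lower bound in~\eqref{eqGrowth}.

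\medskip
Next, we assume (iii), with the same constants $c\le C$ in both inequalities. The estimate~\eqref{eqM} at $u=0$ shows $\F(\psi)\le\F(0)+C(1+\|\psi\|_p^p)$. For $\psi\in V$, we put $\gamma_\psi=\F(\psi)-\frac c2\|\psi\|_p^p$ and
\[ \tilde l(x,w)=\begin{cases}\frac c2|w|^p&\text{if }w=\psi(x),\\C(1+\|\psi\|_p^p+|w|^p)&\text{otherwise.}\end{cases} \]
By~\eqref{eqM}, we have $\F\le\Loc_{\tilde l}+\gamma_\psi$ on $V$, with equality at $\psi$. Theorem~\ref{thLocal}, applied to the constant sequence $\tilde l$, yields a regular function $l$. As $\F$ is weakly lower semi-continuous,
\[ \F\le\Loc_l+\gamma_\psi\le\Loc_{\tilde l}+\gamma_\psi\quad\text{on }V. \]
Since $\frac c2\|\psi\|_p^p-C\le\gamma_\psi\le\F(0)+C(1+\|\psi\|_p^p)$, the functions $l_\psi=l+\gamma_\psi$ have the properties in~(iv).

\medskip
It remains to deduce (ii) from (iv). After adding a constant and renaming $c$ and $C$, we have
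\begin{equation}\label{eqBoundL}
c(e(w)+E(\psi))\le l_\psi(x,w)\le C(e(w)+E(\psi)).
\end{equation}
Thus $\F\le2CE$. Being lower semi-continuous and a minimum of norm continuous functionals, $\F$ is norm continuous. We choose a dense sequence $(\psi_h)$ of elementary functions in $V$ and abbreviate $l_h=l_{\psi_h}$ and $M_h=E(\psi_h)^{1/p}\ge1$.

The functions $l_h$ do not have uniform growth, since the $M_h$ are unbounded. We compensate for this by adding to $\psi_h$ an oscillation which moves its values away from the origin. Let $k\in\N$ and $h\le k$. Lemma~\ref{thOscillation} provides a simple function $\rho\in V$ with $\|\rho\|_*<\frac1k$ whose modulus is $2M_h$ on $\{|\psi_h|\le M_h\}$ and zero elsewhere. Then $|\psi_h+\rho|\ge M_h$. By adding small constant vectors, we obtain simple functions $\rho_{h,k}\in V$ with
\begin{equation}\label{eqRho}
\|\rho_{h,k}\|_*\le\tfrac1k,\quad|\rho_{h,k}|\le3M_h,\quad|\psi_h+\rho_{h,k}|\ge\tfrac12M_h,
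\end{equation}
such that the ranges $S_{h,k}$ of $\psi_h+\rho_{h,k}$, $h=1,\dots,k$, are pairwise disjoint. We set
\[ g_{h,k}(x,y,w,z)=\tfrac12l_h(x,w-\rho_{h,k}(x))+\tfrac12l_h(y,z-\rho_{h,k}(y)), \]
so that $\J_{g_{h,k}}(v)=\Loc_{l_h}(v-\rho_{h,k})$ for all $v\in L^p$.

By~\eqref{eqTriangle} and~\eqref{eqRho}, the quantities $e(w-\rho_{h,k}(x))+M_h^p$ and $e(w)+M_h^p$ are comparable, with constants depending only on $p$. In addition,
\begin{equation}\label{eqLevel}
M_h^p\le2^p\min_{S_{h,k}}e.
\end{equation}
In view of~\eqref{eqBoundL}, the $g_{h,k}$ therefore satisfy~\eqref{eqBoundG} with constants $c',C'$ independent of $h$ and $k$. We fix $\Lambda=\max\{4C',2C\}$ and let $\hat f_k$ be the integrand which Lemma~\ref{thSuperposition} builds from $g_{1,k},\dots,g_{k,k}$. Let $f_k$ and $P_k$ be the smooth integrand and the map from Lemma~\ref{thSmoothing} for $\varepsilon=\frac1k$. Then $c'\omega\le f_k\le\Lambda\omega$. We claim that $\F$ is the $\Gamma$-limit of $\J_{f_k}$.

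To verify~\eqref{eqLiminf}, let $v_k\wto v$ in $V$ and $v_k'=P_k\circ v_k$. Then $\|v_k'-v_k\|_\infty\le\frac1k$ and $\J_{f_k}(v_k)\ge\J_{\hat f_k}(v_k')-\frac1k$. It suffices to treat subsequences along which the same alternative of Lemma~\ref{thSuperposition} holds for $v_k'$. In case (a),
\[ \J_{f_k}(v_k)\ge\Lambda E(v_k')-\tfrac1k=\Lambda E(v_k)+o(1)\ge\F(v_k)+o(1), \]
and the lower semi-continuity of $\F$ applies. In case (b), with index $h=h(k)$, we get $M_h^p\le2^{p+1}E(v_k')$ from~\eqref{eqLevel}. So the numbers $M_{h(k)}$ are bounded. By~\eqref{eqRho}, it follows that $\rho_{h(k),k}\wto0$. Moreover, the functions $l_{h(k)}$ satisfy~\eqref{eqLip} with a common constant. Hence
\[ \J_{f_k}(v_k)\ge\Loc_{l_h}(v_k'-\rho_{h,k})-\tfrac1k=\Loc_{l_h}(v_k-\rho_{h,k})+o(1)\ge\F(v_k-\rho_{h,k})+o(1). \]
As $v_k-\rho_{h(k),k}\wto v$ in $V$, we again obtain~\eqref{eqLiminf}.

Finally, given $u\in V$, we choose $h(k)\le k$ with $\psi_{h(k)}\to u$ in norm. Then $M_{h(k)}$ is bounded, so $u_k=\psi_{h(k)}+\rho_{h(k),k}\wto u$. The function $u_k$ takes its values in $S_{h(k),k}$, and Lemma~\ref{thSmoothing} gives
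\[ \J_{f_k}(u_k)\le\Loc_{l_{h(k)}}(\psi_{h(k)})+\tfrac1k=\F(\psi_{h(k)})+\tfrac1k\to\F(u). \]
Thus $(u_k)$ is a recovery sequence.
\end{proof}

We denote the class of functionals described in Theorem~\ref{thClosure} by $\mathcal C(V)$. It contains $\Jr_f$ for every integrand $f$ of standard growth, so (iv) is a representation formula for relaxed double integrals. On bounded sets, the relaxations already exhaust the class.

\begin{theorem}\label{thRelaxation}
For every $\F\in\mathcal C(V)$ and every $R>0$, there is an integrand $f$ of standard growth such that $\Jr_f\ge\F$ on $V$ and $\Jr_f(u)=\F(u)$ whenever $\|u\|_p\le R$.
\end{theorem}
\begin{proof}
We take a dense sequence of elementary functions in the open ball of radius $R$. By adding successively small constants, we obtain a dense sequence $(u_h)$ in this ball with pairwise disjoint ranges. With the functions from Theorem~\ref{thClosure}~(iv), the integrands $g_h(x,y,w,z)=\frac12l_{u_h}(x,w)+\frac12l_{u_h}(y,z)$ satisfy the assumptions of Proposition~\ref{thTouching} for the closed ball.
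\end{proof}

Since $\F$ is coercive, we can in particular achieve $\min\{\Jr_f,\lambda\}=\min\{\F,\lambda\}$ on $V$ for any prescribed energy level $\lambda$. For uniformly bounded functions, the answer is even simpler.

\begin{corollary}
Let $M>0$ and $K=\{u\in V:\|u\|_\infty\le M\}$. A functional $\F_0:K\to\R$ is the restriction of $\Jr_f$ for some integrand $f$ of standard growth if and only if it is weakly lower semi-continuous and Lipschitz continuous with respect to the $L^1$-norm.
\end{corollary}
\begin{proof}
For $\F\in\mathcal C(V)$ and $u,v\in K$, we have $\F(v)-\F(u)\le\Loc_{l_u}(v)-\Loc_{l_u}(u)$. So the necessity follows from~\eqref{eqLip}. Conversely, if $\F_0$ has the Lipschitz constant $L$, we extend it by a variant of McShane's formula,
\[ \F(v)=\min_{u\in K}\big(\F_0(u)+L\|v-u\|_1+\|v-u\|_p^p\big). \]
The set $K$ is weakly compact, and the bracket is jointly weakly lower semi-continuous. Thus the minimum exists and $\F$ is weakly lower semi-continuous. Clearly, $\F=\F_0$ on $K$. As a function of $v$, the bracket is a local functional whose integrand lies between $c|w|^p-C$ and $C(1+|w|^p)$, uniformly in $u$. It is therefore $p$-coercive and satisfies~\eqref{eqM} with uniform constants, and both properties pass to the minimum. Hence $\F\in\mathcal C(V)$, and Theorem~\ref{thRelaxation} applies.
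\end{proof}

\begin{corollary}\label{thManyBody}
Let $r\in\N$, and let $\F$ be the $\Gamma$-limit on $V$ of the $r$-fold integrals
\[ \F_k(u)=\int_{X^r}f_k(x_1,\dots,x_r,u(x_1),\dots,u(x_r))\dd x_1\cdots\dd x_r, \]
where the $f_k$ are Borel functions with $c\sum_ie(w_i)\le f_k\le C\sum_ie(w_i)$ for some $c,C>0$. Then $\F$ is a $\Gamma$-limit of double integrals with smooth integrands of uniform standard growth.
\end{corollary}
\begin{proof}
If $u=v$ outside $B$ and $Q=X^r\setminus(B\cc)^r$, then for each $i$
\[ \int_Qe(v(x_i))\le\int_Be(v)+(r-1)|B|E(u)\quad\text{and}\quad\int_Qe(u(x_i))\ge\int_Be(u). \]
So the $\F_k$ satisfy the modification estimate with common constants. The bounds $rcE\le\F_k\le rCE$ imply~\eqref{eqRecovery} and the coercivity of $\F$. By Proposition~\ref{thStability}, we have $\F\in\mathcal C(V)$.
\end{proof}

In Theorem~\ref{thRelaxation}, one can neither take $R=\infty$ nor require $f$ to be lower semi-continuous.

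\begin{example}\label{exSharp}
Let $V=L^p$ and $\F(u)=\vartheta(\|u\|_p^p)$ with $\vartheta(s)=s+\sqrt{1+s}$. Since $1\le\vartheta'\le2$, we have $\F\in\mathcal C(V)$. Let $f$ satisfy~\eqref{eqGrowth} and $\Jr_f\ge\F$. If $\Jr_f(u)=\F(u)$, then a recovery sequence fulfils $\F(u_k)\le\J_f(u_k)\to\F(u)$. By uniform convexity, it converges to $u$ in norm.

Suppose first that $\Jr_f=\F$ on all of $L^p$. For $t>1$, we take disjoint sets $A_1,A_2$ of measure $\frac1{2t}$, their union $A$, and $u=a\chi_A$ with $|a|^p=t^2$. Let $v_{i,k}$ be equal to $u_k$ on $A_i\cup A\cc$ and zero elsewhere, so that $v_{i,k}\to a\chi_{A_i}$ in norm. The two sets $(A_i\times A\cc)\cup(A\cc\times A_i)$ are disjoint, and the $i$-th one contributes the same amount to $\J_f(v_{i,k})$ as to $\J_f(u_k)$. In the limit, its complement contributes at most $C(1+2|a|^p|A_i||A|)=2C$ to $\J_f(v_{i,k})$. Using $f\ge-C$, we arrive at $2\vartheta(t/2)\le\vartheta(t)+5C$, which is false for large $t$.

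Suppose now that $\Jr_f=\F$ on a ball around zero and that $f$ is lower semi-continuous in $(w,z)$. Fatou's lemma then gives $\J_f=\F$ on this ball. We split $X$ into three sets $A_1,A_2,A_3$ of equal measure. Every double integral satisfies
\[ \sum_{I\subset\{1,2,3\}}(-1)^{\#I}\J_f\Big(a\sum_{i\in I}\chi_{A_i}\Big)=0, \]
because any two points $x,y$ avoid one of the three sets. For $\F$ and small $a\ne0$, this sum is a third difference of $\vartheta$. It does not vanish, since $\vartheta'''>0$.
\end{example}

\section{Homogeneous Integrands}\label{seHomogeneous}
From now on, $V=L^p$, and $K$ is one of the balls $\{\|u\|_p\le M\}$ or $\{\|u\|_\infty\le M\}$ with $M>0$. We write $\mu_u$ for the distribution of $u$, that is, the image of the Lebesgue measure on $X$ under $u$. The two-point distribution of $u$ is $\pi_u=\mu_u\otimes\mu_u$. For homogeneous $f$, the value $\J_f(u)=\int f\dd\pi_u$ is linear in $\pi_u$. The following one-sided remnant of this linearity survives in the limit.

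\begin{definition}
A functional $\F:L^p\to\R$ satisfies the \emph{correlation inequality on $K$} if there are $0<c\le C$ such that
\begin{equation}\label{eqCorrelation}
\sum_{i=1}^Nt_i\F(v_i)-\F(u)\le C\int\omega\dd\sigma^+-c\int\omega\dd\sigma^-,\quad\text{where}\quad\sigma=\sum_{i=1}^Nt_i\pi_{v_i}-\pi_u,
\end{equation}
for all $u\in K$, $N\in\N$, $v_1,\dots,v_N\in L^p$, and $t_i\ge0$ with $\sum_it_i=1$. Here $\sigma=\sigma^+-\sigma^-$ is the Jordan decomposition.
\end{definition}

The right-hand side of~\eqref{eqCorrelation} is the maximum of $\int G\dd\sigma$ over all Borel functions $G$ with $c\omega\le G\le C\omega$. The classical minimax argument thus turns the inequality into a family of majorants.

\begin{lemma}\label{thDuality}
Let $\F:L^p\to\R$ be weakly lower semi-continuous and satisfy the correlation inequality on $K$. Then there are homogeneous integrands $g_u$ of uniform standard growth, indexed by the simple functions $u\in K$, with $\J_{g_u}\ge\F$ on $L^p$ and $\J_{g_u}(u)=\F(u)$.
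\end{lemma}
\begin{proof}
Let $u\in K$ be simple with range $S$. Let $\mathcal G$ be the set of symmetric functions $G$ on $\R^n\times\R^n$ with $c\omega\le G\le C\omega$ and $G=C\omega$ outside $S\times S$. It is a compact, convex set of finite dimension. For $v\in L^p$, we consider on $\mathcal G$ the affine function
\[ \phi_v(G)=\J_G(v)-\J_G(u)-\F(v)+\F(u). \]
The measure $\sigma$ in~\eqref{eqCorrelation} is symmetric, and $\sigma^-\le\pi_u$ is concentrated on $S\times S$. So the right-hand side of~\eqref{eqCorrelation} equals $\int G\dd\sigma$ for some $G\in\mathcal G$. In other words, every convex combination $\sum_it_i\phi_{v_i}$ is non-negative somewhere on $\mathcal G$.

It follows that the compact, convex set $\{(\phi_{v_i}(G))_{i=1}^N:G\in\mathcal G\}$ meets $[0,\infty)^N$, since a strictly separating hyperplane would yield a convex combination which is negative on $\mathcal G$. The closed sets $\{\phi_v\ge0\}$, $v\in L^p$, thus have the finite intersection property and contain a common point $G$. We set $g_u=G+\F(u)-\J_G(u)$.

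The functional $\F$ is bounded on $K$: from above by $\J_{g_u}$ for one fixed $u$, and from below by weak compactness. Hence the constants $\F(u)-\J_G(u)$ are bounded uniformly in $u$.
\end{proof}

By Proposition~\ref{thStability}, every $\Gamma$-limit has the two continuity properties assumed in the next theorem.

\begin{theorem}\label{thHomogeneous}
For a weakly lower semi-continuous, norm continuous functional $\F:L^p\to\R$, the following conditions are equivalent.
\begin{enumerate}
\item There is a homogeneous integrand $f$ of standard growth such that $\Jr_f\ge\F$, with equality on $K$.
\item There are smooth homogeneous integrands $f_k$ of uniform standard growth such that $\J_{f_k}$ $\Gamma$-converges to $\F$ on $K$.
\item There are homogeneous integrands $f_k$ of uniform standard growth such that $\J_{f_k}$ $\Gamma$-converges to $\F$ on $K$.
\item $\F$ satisfies the correlation inequality on $K$.
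\end{enumerate}
\end{theorem}
\begin{proof}
The set $K$ contains a norm dense sequence of simple functions with pairwise disjoint ranges. So (iv) implies (i) and (ii) by Lemma~\ref{thDuality} and Proposition~\ref{thTouching}. Each of (i) and (ii) implies (iii), in the first case with a constant sequence.

\medskip
We assume (iii) with $c\omega\le f_k\le C\omega$ and first prove~\eqref{eqCorrelation} for simple functions $u\in K$ and~$v_i$. The idea is to transplant the oscillations of a recovery sequence $(u_k)$ for $u$ to the functions~$v_i$. By~\eqref{eqRecovery}, we may assume $E(u_k)\le E_0$ with $E_0$ independent of $u\in K$.

For $a$ in the range of $u$, let $\kappa_a^k$ be the distribution of $u_k$ on $A_a=\{u=a\}$, normalised to a probability measure. For all other $a\in\R^n$, let $\kappa_a^k=\delta_a$. We put $m_a^k=\int e\dd\kappa_a^k$. The barycentre of $\kappa_a^k$ tends to $a$, so $\liminf_km_a^k\ge e(a)$ by Jensen's inequality.

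For an upper bound, let $a$ be in the range of $u$, and let $\tilde u_k$ be equal to $a$ on $A_a$ and to $u_k$ elsewhere. Then $\tilde u_k\wto u$. With the constants $c_1,C_1$ which Lemma~\ref{thBasic} provides for the $f_k$, we get from~\eqref{eqLiminf} and~\eqref{eqBasic}
\[ 0\le\liminf_{k\to\infty}\big(\J_{f_k}(\tilde u_k)-\J_{f_k}(u_k)\big)\le|A_a|\Big(C_1(e(a)+E_0)-c_1\limsup_{k\to\infty}m_a^k\Big). \]
Hence $\limsup_km_a^k\le\Theta e(a)$ for all $a\in\R^n$, where $\Theta=C_1(1+E_0)/c_1\ge1$. The averages $G_k(a,b)=\iint f_k(w,z)\dd\kappa_a^k(w)\dd\kappa_b^k(z)$ therefore satisfy
\begin{equation}\label{eqAverages}
c\omega(a,b)\le\liminf_{k\to\infty}G_k(a,b)\le\limsup_{k\to\infty}G_k(a,b)\le\Theta C\omega(a,b).
\end{equation}

We cut each level set $\{v_i=a\}$ into finitely many pieces of diameter at most $\frac1k$. On every piece of positive measure, we let $v_{i,k}$ have the normalised distribution $\kappa_a^k$, which is possible because the Lebesgue measure has no atoms. The sequence $(v_{i,k})_k$ is bounded in $L^p$, and its mean on each piece is the barycentre of $\kappa_a^k$. Testing with uniformly continuous functions shows $v_{i,k}\wto v_i$. By construction, $\J_{f_k}(v_{i,k})=\int G_k\dd\pi_{v_i}$ and $\J_{f_k}(u_k)=\int G_k\dd\pi_u$. As $\sigma$ has finite support, \eqref{eqLiminf} and~\eqref{eqAverages} yield
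\[ \sum_{i=1}^Nt_i\F(v_i)-\F(u)\le\liminf_{k\to\infty}\int G_k\dd\sigma\le\Theta C\int\omega\dd\sigma^+-c\int\omega\dd\sigma^-. \]

For general $u\in K$ and $v_i$, we take Borel maps $T_j:\R^n\to\R^n$ with finitely many values, $|T_jw|\le|w|$, and $T_jw\to w$ for all $w$. We apply the last inequality to $T_j\circ u\in K$ and $T_j\circ v_i$. Its right-hand side is then $\int G(T_jw,T_jz)\dd\sigma(w,z)$ for some $G$ with $c\omega\le G\le\Theta C\omega$. This is at most
\[ \Theta C\int\omega(T_jw,T_jz)\dd\sigma^+(w,z)-c\int\omega(T_jw,T_jz)\dd\sigma^-(w,z). \]
Letting $j\to\infty$, we obtain (iv) by dominated convergence and the norm continuity of $\F$.
\end{proof}

To check~\eqref{eqCorrelation}, it suffices to touch $\F$ from above at every $u\in K$ by homogeneous double integrals of uniform standard growth.

\begin{example}
Let $p>2$, let $\phi:\R^n\to\R^r$ be Lipschitz continuous, and let $\Psi\in C^2(\R^r)$ have bounded first and second derivatives. Assume that $\phi$ is affine, or that its components are convex and $\Psi$ is non-decreasing in each variable. Then
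\[ \F(u)=\|u\|_p^p+\Psi\Big(\int_X\phi(u)\dd x\Big) \]
is weakly lower semi-continuous and norm continuous. At every point, $\Psi$ is touched from above by a paraboloid of fixed opening. Inserting $\int_X\phi(v)\dd x$ into the paraboloid gives a double integral of at most quadratic growth. So $\F$ satisfies the conditions of Theorem~\ref{thHomogeneous} on every ball.

In contrast, for $n=1$ and any $p$, the functional $\F(u)=\|u\|_p^p+|\bar u|$ belongs to $\mathcal C(L^p)$ and depends only on $\mu_u$, but it violates~\eqref{eqCorrelation}. To see this, we take $\mu_u=\frac12(\delta_M+\delta_{-M})$, $\mu_{v_{1,2}}=\mu_u\pm s(\delta_M-\delta_{-M})$, and $t_1=t_2=\frac12$. For small $s>0$, the left-hand side of~\eqref{eqCorrelation} is $2Ms$, while $\sigma=s^2(\delta_M-\delta_{-M})^{\otimes2}$.
\end{example}

The correlation inequality is more than a smoothness condition, for it can fail for a cubic polynomial in $\mu_u$. In particular, Corollary~\ref{thManyBody} has in general no homogeneous counterpart. The example rests on the familiar construction of pairwise independent random variables from lines over a finite field, compare~\cite{Joffe}.

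\begin{example}
Let $n\ge5$ and $M\ge1$. We choose disjoint balls $U_j$ of radii $r_j$ in the unit ball of $\R^n$, and primes $q_j$ with $r_j^2q_j^{1-4/n}\to\infty$. For a small constant $c_n>0$, the ball $U_j$ contains $q_j^2$ disjoint balls of radius $\varrho_j=c_nr_jq_j^{-2/n}$. We identify the set $S_j$ of their centres with the affine plane over the field with $q_j$ elements.

Let $\eta:\R^n\to[0,1]$ be smooth, supported in the open unit ball, and such that $\eta(0)=1$. We define
\[ T(w_1,w_2,w_3)=\sum_{j=1}^\infty\varrho_j^2\sum_{(a_1,a_2,a_3)}\prod_{i=1}^3\eta\Big(\frac{w_i-a_i}{\varrho_j}\Big), \]
where the inner sum runs over all triples in $S_j$, repetitions allowed, which lie on a common line. The function $T$ is bounded and continuous, and its second derivatives in each single variable $w_i$ are uniformly bounded. As $e$ is uniformly convex on the unit ball, the function $f=e(w_1)+e(w_2)+e(w_3)+\varepsilon T$ is convex in each $w_i$ for small $\varepsilon>0$.

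The triple integral $\F(u)=\int f\dd\mu_u^{\otimes3}$ is weakly lower semi-continuous. Indeed, if $u_k\wto u$ generates the Young measure $\nu$, then $\mu_{u_k}$ converges narrowly to $\int_X\nu_x\dd x$, and Jensen's inequality can be applied in each variable. By Corollary~\ref{thManyBody}, $\F\in\mathcal C(L^p)$.

Now let $\mu_u$ be uniform on $S_j$, let the $\mu_{v_i}$ be uniform on the $q_j^2+q_j$ lines of $S_j$, and let all weights $t_i$ be equal. Then $\sum_it_i\mu_{v_i}=\mu_u$, so the terms $e(w_i)$ cancel on the left-hand side of~\eqref{eqCorrelation}. Three independent uniform points of $S_j$ are collinear with probability at most $2/q_j$. The left-hand side is thus at least $\varepsilon\varrho_j^2(1-2/q_j)$.

On the other hand, $\sum_it_i\pi_{v_i}$ gives each pair of distinct points the mass $q_j^{-2}(q_j^2+q_j)^{-1}<q_j^{-4}$. So $\sigma^+$ is concentrated on the diagonal and has mass at most $1/q_j$. Since $\varrho_j^2q_j\to\infty$, the correlation inequality fails on $K$.
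\end{example}

\section{Translation Invariant Integrands}\label{seDifference}
The examples in~\cite{MCT,Braides} have integrands of the form $f(w,z)=W(w-z)$ with an even function $W$. We write $\J_W$ for the corresponding functional. We call an even Borel function $W:\R^n\to\R$ a \emph{potential} if
\[ c|\xi|^p-C\le W(\xi)\le C(1+|\xi|^p) \]
for some $c,C>0$. Up to an additive constant, potentials satisfy~\eqref{eqWeakGrowth}. By Section~\ref{seModification}, every $\Gamma$-limit $\F$ of functionals $\J_{W_k}$ with common constants is weakly lower semi-continuous and norm continuous. It also inherits the symmetries
\begin{equation}\label{eqSymmetry}
\F(\xi\pm u)=\F(u)\quad\text{for all}\quad\xi\in\R^n,\ u\in L^p.
\end{equation}
On balls of $L^\infty$, these symmetries are all that distinguishes potentials from general homogeneous integrands.

\begin{theorem}
Let $K=\{u\in L^p:\|u\|_\infty\le M\}$, and let $\F:L^p\to\R$ be weakly lower semi-continuous, norm continuous, and satisfy~\eqref{eqSymmetry}. Then the following conditions are equivalent.
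\begin{enumerate}
\item There is a potential $W$ such that $\Jr_W\ge\F$, with equality on $K$.
\item There are smooth potentials $W_k$ with common constants such that $\J_{W_k}$ $\Gamma$-converges to $\F$ on $K$.
\item There are potentials $W_k$ with common constants such that $\J_{W_k}$ $\Gamma$-converges to $\F$ on $K$.
\item $\F$ satisfies the correlation inequality on $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $e_*=(1+(2M+1)^2)^{p/2}$. As before, each of (i) and (ii) implies (iii). If (iii) holds, we may assume~\eqref{eqWeakGrowth} and repeat the proof of Theorem~\ref{thHomogeneous}. The only change is that the lower bound in~\eqref{eqAverages} becomes zero. We obtain~\eqref{eqCorrelation} with a right-hand side $C'\int\omega\dd\sigma^+$. The measures $\sigma^+$ and $\sigma^-$ have equal mass, and $\sigma^-\le\pi_u$. Hence $\int\omega\dd\sigma^-\le e_*\int\omega\dd\sigma^+$, and~\eqref{eqCorrelation} holds with the constants $1$ and $C'+e_*$.

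\medskip
Now we assume (iv). We choose simple functions $u_h\in K$ with pairwise disjoint ranges $S_h$ such that every tail of $(u_h)$ is dense in $K$, the level sets of $u_h$ have measure at most $\frac1h$, and $\bigcup_hS_h$ is linearly independent over $\Q$. To do so, we start from a dense sequence with $\|u_h\|_\infty<M$, split the level sets, and perturb the values one after another, avoiding at each step a countable set.

Lemma~\ref{thDuality} provides homogeneous integrands $g_h$ with $\J_{g_h}\ge\F$ and $\J_{g_h}(u_h)=\F(u_h)$. We may assume $c\omega\le g_h\le C\omega$, so that $\F\le2CE$.

For $k\in\N\cup\{\infty\}$, let $D_k$ be the set of all differences $a-b$ of distinct points $a,b\in S_h$ with $h\le k$. By linear independence, such a difference determines $h$, $a$, and $b$. For finite $k$, we choose $\delta_k\in(0,\frac1k]$ so small that every non-zero sum of at most three elements of $D_k$ has norm greater than $3\delta_k$. We also choose a smooth even function $\eta_k:\R^n\to[0,1]$ with $\eta_k(0)=1$ and support in $\{|\xi|\le\delta_k\}$. For $k=\infty$, we take $\delta_\infty=0$ and $\eta_\infty=\chi_{\{0\}}$. With a constant $\Lambda\ge4Ce_*$, to be fixed independently of $k$, we define
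\[ W_k(\xi)=\Lambda e(\xi)-\sum_{h\le k}\ \sum_{a,b\in S_h,\,a\ne b}\eta_k(\xi-a+b)\big(\Lambda e(\xi)-g_h(a,b)\big). \]
The summands have disjoint supports, which lie in $\{0<|\xi|\le2M+1\}$, and $0\le g_h(a,b)\le\frac\Lambda2$. So the $W_k$ are non-negative potentials with common constants, and they are smooth for finite~$k$. Since $W_k(a-b)=g_h(a,b)$ for $a\ne b$ and $W_k(0)=\Lambda$, we have
\begin{equation}\label{eqUpperW}
\J_{W_k}(u_h)\le\F(u_h)+\Lambda/h\quad\text{for}\quad h\le k.
\end{equation}
We claim that, for large $\Lambda$, there is for every $k$ and every $v\in L^p$ a function $v'$ with
\begin{equation}\label{eqLowerW}
\|v'-v\|_\infty\le\delta_k\quad\text{and}\quad\J_{W_k}(v)\ge\F(v').
\end{equation}
This gives $\Jr_{W_\infty}\ge\F$, and it gives~\eqref{eqLiminf} for the sequence $(\J_{W_k})_{k\in\N}$. For $u\in K$, we choose $h(k)\le k$ with $h(k)\to\infty$ and $u_{h(k)}\to u$ in norm. By~\eqref{eqUpperW}, this is a recovery sequence in both situations. So (i) and (ii) follow from the claim.

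\medskip
To prove~\eqref{eqLowerW}, we call $w,z\in\R^n$ adjacent if $w-z$ is within distance $\delta_k$ of an element of~$D_k$. Let $N$ be the set of all $(x,y)$ for which $v(x)$ and $v(y)$ are not adjacent, and put
\[ I=\iint_Ne(v(x)-v(y))\dd x\dd y\ge|N|. \]
The set $N$ contributes exactly $\Lambda I$ to $\J_{W_k}(v)$. Adjacent points have distance at most $2M+1$, so
\begin{equation}\label{eqAnySet}
\iint_Qe(v(x)-v(y))\dd x\dd y\le I+e_*|Q|\quad\text{for all measurable }Q\subset X\times X.
\end{equation}
If $|N|\ge\frac19$, then~\eqref{eqSymmetry}, Jensen's inequality, and~\eqref{eqAnySet} give
\[ \F(v)=\F(v-\bar v)\le2CE(v-\bar v)\le2C(1+9e_*)I. \]
In this case, we can take $v'=v$ as soon as $\Lambda\ge2C(1+9e_*)$.

Let now $|N|<\frac19$. The triples $(x_1,x_2,x_3)$ with pairwise adjacent values $v(x_i)$ form a set of measure at least $\frac23$. To each triple we associate the set $B$ of all $x$ for which $v(x)$ fails to be adjacent to at least one of the three values. The integral of $|B|$ over $X^3$ is at most $3|N|$. We can thus fix a triple with pairwise adjacent values and $|B|\le\frac92|N|\le\frac12$. Let $A=B\cc$.

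Lemma~\ref{thTriangle} yields an index $h$, a sign $s$, a vector $\xi$, and a map $P$ with values in $S_h$. We set $\tilde v=P\circ v$ on $A$ and $\tilde v=s(v-\xi)$ on $B$. Then $v'=\xi+s\tilde v$ satisfies $\|v'-v\|_\infty\le\delta_k$ and $\F(v')=\F(\tilde v)\le\J_{g_h}(\tilde v)$.

On $(A\times A)\setminus N$, the same lemma and the definition of $W_k$ give $W_k(v(x)-v(y))\ge g_h(\tilde v(x),\tilde v(y))$. On $(A\times A)\cap N$, we use $g_h(\tilde v(x),\tilde v(y))\le\frac\Lambda2$. Altogether,
\begin{equation}\label{eqInner}
\J_{W_k}(v)\ge\iint_{A\times A}g_h(\tilde v(x),\tilde v(y))\dd x\dd y+\frac\Lambda2I.
\end{equation}
For $y\in A$, we have $|v(y)-\xi|\le M+1$. By~\eqref{eqTriangle}, this implies $e(\tilde v(x))\le2^pe_*\,e(v(x)-v(y))$ for $x\in B$. We average over $y\in A$ and use $|A|\ge\frac12$, \eqref{eqAnySet}, and $|B|\le5I$. Together with~\eqref{eqCross}, this gives
\[ \iint_{Q_B}g_h(\tilde v(x),\tilde v(y))\dd x\dd y\le2C(1+e_*)\int_Be(\tilde v)\dd x\le2^{p+2}Ce_*(1+e_*)(1+5e_*)I. \]
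For large $\Lambda$, the right-hand side is at most $\frac\Lambda2I$. Then~\eqref{eqInner} shows $\J_{W_k}(v)\ge\J_{g_h}(\tilde v)\ge\F(v')$.
\end{proof}

\appendix
\section{Auxiliary Constructions}
Three elementary lemmas were used above. The first one smooths the superposition of finitely many integrands.

\begin{lemma}\label{thSmoothing}
Let $f$ be as in Lemma~\ref{thSuperposition} with a finite set $H$, and let $\varepsilon>0$. Then there are a smooth integrand $\tilde f$ with $c\omega\le\tilde f\le\Lambda\omega$ and a Borel map $P:\R^n\to\R^n$ with $|P(w)-w|\le\varepsilon$ such that
\[ \J_{\tilde f}(v)\ge\J_f(P\circ v)-\varepsilon\quad\text{for all}\quad v\in L^p, \]
and $\J_{\tilde f}(v)\le\J_{g_h}(v)+\varepsilon$ whenever $v$ takes its values in $S_h$. If all $g_h$ are homogeneous, so is $\tilde f$.
\end{lemma}
\begin{proof}
Let $T=\bigcup_h(S_h\times S_h)$. For $(a,b)\in T$, the function $\theta_{a,b}(x,y)=f(x,y,a,b)/\omega(a,b)$ has values in $[c,\Lambda]$. We extend it by $c$ and mollify it with a radial kernel. This gives smooth functions $\tilde\theta_{a,b}$ with values in $[c,\Lambda]$ and $\tilde\theta_{a,b}(x,y)=\tilde\theta_{b,a}(y,x)$, such that $r=\sum_T\omega(a,b)|\theta_{a,b}-\tilde\theta_{a,b}|$ has integral at most $\frac\varepsilon2$ over $X\times X$. In the homogeneous case, we simply keep the constants $\theta_{a,b}$.

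Let $P$ map the closed ball of radius $\delta$ around each point of $\bigcup_hS_h$ to its centre and fix all other points. We take $\delta\in(0,\varepsilon]$ so small that these balls are disjoint and $\Lambda|e\circ P-e|\le\frac\varepsilon4$. With a smooth function $\eta:\R^n\to[0,1]$ which is supported in $\{|w|\le\delta\}$ and satisfies $\eta(0)=1$, we put
\[ \tilde f(x,y,w,z)=\omega(w,z)\Big(\Lambda-\sum_{(a,b)\in T}\eta(w-a)\eta(z-b)\big(\Lambda-\tilde\theta_{a,b}(x,y)\big)\Big). \]
If $(P(w),P(z))=(a,b)\in T$, the large bracket lies between $\tilde\theta_{a,b}(x,y)$ and $\Lambda$. Otherwise, it equals~$\Lambda$. In both cases,
\[ \tilde f(x,y,w,z)\ge f(x,y,P(w),P(z))-r(x,y)-\tfrac\varepsilon2. \]
For $(w,z)\in T$, we also have $\tilde f\le f+r$. Integrating these two inequalities completes the proof.
\end{proof}

The second lemma supplies the oscillations in the proof of Theorem~\ref{thClosure}.

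\begin{lemma}\label{thOscillation}
Let $\psi\in V$ be elementary, $M>0$, and $A=\{|\psi|\le M\}$. Then there are simple functions $\rho_j\in V$ with $|\rho_j|=\chi_A$ almost everywhere and $\rho_j\wto0$.
\end{lemma}
\begin{proof}
In case~(L), we cut $A$ into finitely many pieces of diameter at most $\frac1j$. We let $\rho_j$ be a fixed unit vector on one half of each piece, its negative on the other half, and zero outside $A$.

In case~(S), we subdivide the simplices on which $|\psi|\le M$ into finitely many simplices $T$ of diameter at most $\frac1j$. For a unit vector $b\in\R^d$, we put $\varphi_j(x)=\operatorname{dist}(x,\partial T)\,b$ on each $T$ and $\varphi_j=0$ elsewhere. These maps are piecewise affine, have Lipschitz constant at most one, and tend to zero uniformly. Their gradients on $X$ have the required properties.
\end{proof}

The last lemma says that the differences within a rationally independent set determine it up to a translation and a reflection.

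\begin{lemma}\label{thTriangle}
Let $S_h\subset\R^n$ be at most countably many pairwise disjoint finite sets whose union is linearly independent over $\Q$. Let $D$ be the set of differences of two distinct points of the same~$S_h$. Let $\delta\ge0$ be such that every non-zero sum of at most three elements of $D$ has norm greater than $3\delta$. Call $w,z\in\R^n$ adjacent if $w-z$ is within distance $\delta$ of an element of $D$, and denote this unique element by $[w,z]$.

Let $w_1,w_2,w_3$ be pairwise adjacent, and let $Z$ be the set of points adjacent to all three. Then there are an index $h$, a sign $s\in\{-1,1\}$, a vector $\xi$, and a Borel map $P:Z\to S_h$ such that $|s(w-\xi)-P(w)|\le\delta$ for all $w\in Z$, and $[w,z]=s(P(w)-P(z))$ for all adjacent $w,z\in Z$.
\end{lemma}
\begin{proof}
If $w,z,w_1$ are pairwise adjacent, the choice of $\delta$ forces
\begin{equation}\label{eqCocycle}
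[w,z]=[w,w_1]-[z,w_1].
\end{equation}
We write $[w_2,w_1]=a_2-a_1$ with $a_1,a_2\in S_h$. Let $w$ be adjacent to $w_1$ and $w_2$, with $[w,w_1]=a-b$ and $[w,w_2]=a'-b'$. Then~\eqref{eqCocycle} gives $a+b'+a_1=b+a'+a_2$. By linear independence, the two sides consist of the same summands. Since $a\ne b$, $a'\ne b'$, and $a_1\ne a_2$, only two matchings are possible. They lead to
\[ [w,w_1]=P(w)-a_1\quad\text{or}\quad[w,w_1]=a_2-P(w),\quad\text{with}\quad P(w)\in S_h\setminus\{a_1,a_2\}. \]
A point $w$ of the first kind is not adjacent to a point $z$ of the second kind. Otherwise, \eqref{eqCocycle} would give $[w,z]=P(w)+P(z)-a_1-a_2$, which does not belong to $D$. Hence all points of $Z$ are of the same kind as $w_3$. For the first kind, we take $s=1$ and $\xi=w_1-a_1$. For the second kind, we take $s=-1$ and $\xi=w_1+a_2$. The assertions now follow from $|w-w_1-[w,w_1]|\le\delta$ and~\eqref{eqCocycle}.
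\end{proof}

\end{document}
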